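\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Reg}{\mathfrak{M}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}

\title{Minimax regret for deep ReLU networks with bounded weights\\
via multiscale sampling and packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online prediction with ReLU networks that have $d$ inputs and $L$ hidden
layers of arbitrary width, and in which the incoming weights of every unit have
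$\ell_1$-norm at most one. For $T$ independent samples, the Rademacher complexity
of this class is known to be $O(\sqrt{T(L+\log d)})$. For sequential data, the known
bounds lose a power of $\log T$ at every layer. We show that such a loss is
unavoidable, and we determine its exponent. For every fixed $L$, and for $d$ a
sufficiently large power of $T$, the minimax regret is
$\sqrt{T\log d}\,(\log T)^{L/2+o(1)}$. When the depth is allowed to grow, the regret
can be exponential in $L$, and at depth $O(\log T)$ it is at least a constant times
$T^{1/2+c}$ for a universal $c>0$. Thus the mild dependence on depth that holds for
independent data has no online counterpart. We also show that a single ReLU unit on
the Euclidean ball has sequential Rademacher complexity $\Omega(\sqrt{T\log T})$,
so that the logarithmic factor in the sequential contraction inequality cannot be
removed.
\end{abstract}

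\section{Introduction}

The capacity of a neural network is now commonly measured by the size of its weights
rather than by their number. Bounds of this type remain informative when there are
more parameters than observations, and they correspond to the regularizers used in
training. The oldest such model~\cite{Bar98,BarMen02} builds each layer from the
previous one by the rule
\begin{equation}\label{EqnLayer}
f(x)=\sum_j w_j\,\sigma\big(f_j(x)\big),\qquad \sum_j|w_j|\le 1,
\end{equation}
starting from linear functions of $x\in[-1,1]^d$. We take $\sigma(z)=\max\{z,0\}$.
The width does not enter the complexity of this model, and the central question is
how the number $L$ of hidden layers does.

For independent data, the answer is that depth matters little. The classical
argument removes one layer at a time by the contraction inequality, and loses a
factor $2^L$~\cite{NeyTomSre15}. Golowich, Rakhlin and Shamir~\cite{GolRakSha18}
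showed that this loss is an artifact of the argument: on any $T$ points, the
(unnormalized) Rademacher complexity is $O(\sqrt{T(L+\log d)})$. Their method has
since been refined and extended in several
directions~\cite{Sel24,Gon24,NakNow26}.

When each input may depend on the earlier outcomes, the relevant quantity is the
\emph{sequential} Rademacher complexity of Rakhlin, Sridharan and
Tewari~\cite{RakSriTew15a,RakSriTew15b}. It governs both the regret of online
prediction and uniform laws of large numbers for martingales. Their sequential
contraction inequality carries a factor of order $\log^{3/2}T$, and applying it
layer by layer bounds the complexity of the model~\eqref{EqnLayer} by
\begin{equation}\label{EqnOld}
\big(C\log^{3/2}T\big)^{L+1}\sqrt{T\log d}.
\end{equation}
Block, Dagan and Rakhlin~\cite{BloDagRak21} removed the logarithm from the
contraction inequality under additional conditions on the class. Nonetheless,
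bounds that are exponential in the depth are still the ones in
use~\cite{HauCelKan26,DorMehMos26}, and we know of no lower bound that grows with
$L$. It has therefore been unclear whether the exponential factor
in~\eqref{EqnOld} is another artifact.

We answer this question with three theorems. The first
(Theorem~\ref{ThmUpper}) gives a forecaster whose regret is at most
$\sqrt{T\log d}\,(C\log T\log\log T)^{L/2}$. Up to the iterated logarithm, this
reduces the cost of a layer from $\log^{3/2}T$ to $\log^{1/2}T$.

The second and main result (Theorem~\ref{ThmLower}) is a lower bound for all
forecasters. In high enough dimension, it shows that the regret is at least of order
$\sqrt{T\log d}\,(c\,\tau/L)^{L/2}$, where $\tau=\log(T/\log d)$. Together, the two
theorems identify the exponent of the logarithm at every fixed depth
(Corollary~\ref{CorFixed}). The lower bound also shows that networks of logarithmic
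depth cannot be learned online at the rate $\sqrt T$, even up to logarithmic factors
(Corollary~\ref{CorDeep}).

The third result (Theorem~\ref{ThmContraction}) isolates the mechanism. Composing the
Euclidean linear class with $\sigma$ multiplies its sequential complexity by at
least a constant times $\sqrt{\log T}$. Hence there is no logarithm-free sequential
contraction inequality for general classes.

One step in our upper bound draws on the analysis of sparse additive models by Raskutti,
Wainwright and Yu~\cite{RasWaiYu12}. They split each component class into dyadic
shells according to the size of the function, and charge the cost of selection
against that size instead of against a global bound. Their lower bound uses a product
packing with $s$ components, each of size proportional to $s^{-1/2}$. We apply the
first idea to the input of each ReLU unit. Our packing resembles theirs, but covers all dyadic $s$ at
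once, on one and the same unit vector. In their problem, the number of shells is
absorbed by a tail bound and does not affect the rate. In the online problem every
shell has to be paid for at every layer, and this count determines the rate.

Section~\ref{SecBackground} defines the prediction problem and the network classes.
Section~\ref{SecMain} states the theorems and relates them to earlier work.
Section~\ref{SecProofs} contains the proofs, apart from four technical lemmas that are
proved in the appendices, and Section~\ref{SecDiscuss} lists what remains open.

\section{Background and problem set-up}\label{SecBackground}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.
Kullback--Leibler divergences are taken with respect to $\ln$, and
$\sign(0)=1$. For a sequence $\theta$, we write
$\theta_{<i}=(\theta_1,\dots,\theta_{i-1})$.

\subsection{Online prediction and sequential complexity}

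Let $\F$ be a class of functions from a set $\X$ to $[-1,1]$. In each round
$t=1,\dots,T$, a forecaster observes $x_t\in\X$, predicts $\hat y_t\in\R$, and then
observes $y_t\in[-1,1]$. The \emph{minimax regret} is
\[
\Reg_T(\F):=\inf_{\text{forecasters}}\ \sup_{(x_t,y_t)_{t=1}^T}
\Big\{\sum_{t=1}^T|\hat y_t-y_t|-\inf_{f\in\F}\sum_{t=1}^T|f(x_t)-y_t|\Big\}.
\]
Let $\varepsilon_1,\dots,\varepsilon_T$ be independent uniform signs. The
\emph{sequential Rademacher complexity} is
\[
\Rad_T(\F):=\sup_{x_1,\dots,x_T}\ \E\Big[\sup_{f\in\F}\sum_{t=1}^T
\varepsilon_t f\big(x_t(\varepsilon_{<t})\big)\Big],
\]
where the outer supremum is over maps $x_t:\{-1,1\}^{t-1}\to\X$. Restricting it to
constant maps gives the worst-case classical Rademacher complexity.

If the labels are $y_t=\varepsilon_t$, then
$|\hat y_t-y_t|\ge1-\varepsilon_t\hat y_t$, which has mean one, while
$|f(x_t)-y_t|=1-\varepsilon_tf(x_t)$. It follows that
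\begin{equation}\label{EqnOrder}
\Rad_T(\F)\le\Reg_T(\F),
\end{equation}
and the same argument applies to randomized forecasters. We prove our upper bounds
for $\Reg_T$ and our lower bounds for $\Rad_T$, so each of them holds for both
quantities.

\subsection{Networks with bounded weights}

Let $\sigma\circ\F:=\{\sigma(f):f\in\F\}$, and let $\mathcal N(\F)$ be the set of all
finite sums of the form~\eqref{EqnLayer} with $f_j\in\F$. On $\X=[-1,1]^d$, define
\[
\F_{0,d}:=\big\{x\mapsto\ip wx:\|w\|_1\le1\big\},\qquad
\F_{L,d}:=\mathcal N(\F_{L-1,d})\quad\text{for }L\ge1.
\]
Each of these classes is convex and symmetric, and its members take values in
$[-1,1]$. Since a network may ignore some of its inputs, $\Rad_T(\F_{L,d})$ is
non-decreasing in $d$. Replacing the unit bound on the weights in layer $l$ by $B_l$
multiplies $\Rad_T$ by $\prod_lB_l$, so the normalization loses no generality. For
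$d\ge2$, our rates are expressed through
\[
\tau:=\log\big(T/\log d\big).
\]
Up to a factor of two, this is the number of dyadic scales between $\sqrt{(\log d)/T}$
and $1$.

\section{Main results and their consequences}\label{SecMain}

We describe the forecaster in Section~\ref{SecMethod} and bound its regret in
Section~\ref{SecUpper}. The lower bound is in Section~\ref{SecLower}, followed by a
comparison with earlier work in Section~\ref{SecCompare}.
Section~\ref{SecContraction} treats the contraction inequality.

\subsection{An exponentially weighted forecaster}\label{SecMethod}

By a \emph{prior} we mean a probability space $(\Omega,\Pi)$ together with functions
$g_\omega:\X\to\R$, such that $g_\omega(x)$ is measurable in $\omega$ for each $x$.
These functions need not be networks, and they need not be bounded. Given a prior and
a step size $\lambda>0$, the forecaster predicts
\begin{equation}\label{EqnForecaster}
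\hat y_t=\frac1\lambda\int\tanh\big(\lambda g_\omega(x_t)\big)\,d\pi_t(\omega),\qquad
\frac{d\pi_t}{d\Pi}(\omega)\propto
\exp\Big(-\sum_{s<t}\big[\lambda\ell_sg_\omega(x_s)
+\tfrac12\lambda^2g_\omega(x_s)^2\big]\Big),
\end{equation}
where $\ell_s:=\sign(\hat y_s-y_s)$. This is a form of exponential weighting with a
second-order correction~\cite{CesManSto07,KooErv15}. All of the work lies in the
choice of the prior, which we construct layer by layer in
Section~\ref{SecProofUpper}.

\subsection{Upper bound}\label{SecUpper}

\begin{theorem}\label{ThmUpper}
There is a universal constant $C$ such that, for all $L\ge1$, $d\ge2$ and $T$ with
$\tau\ge2$, the forecaster~\eqref{EqnForecaster} with a suitable prior and step size
achieves
\[
\Reg_T(\F_{L,d})\le\sqrt{T\log d}\;\big(C\,\tau\log\tau\big)^{L/2}.
\]
\end{theorem}

\paragraph{Remarks:}
The first factor is the usual regret bound for the linear class. In the second, the
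term $\tau$ counts the dyadic shells in which the input of a ReLU unit can lie, and
the term $\log\tau$ is the cost of testing all of these shells with few false alarms.
The bound does not depend on the width. It is an information-theoretic statement, and
we do not claim that the forecaster can be computed efficiently.

\subsection{Minimax lower bounds}\label{SecLower}

The lower bound has two free parameters. The integer $D$ is the number of bits stored
in the input layer, and $K$ is the number of scales used by each hidden layer.

\begin{theorem}\label{ThmLower}
For every integer $K\ge1$ there is a finite constant $A_K$ with the following
property. If $D,L\ge1$ are integers, and
\[
T\ge D\,4^{KL}\qquad\text{and}\qquad d\ge2^D\min\big\{2^{12KL^2},\,A_K^L\big\},
\]
then
\[
\Rad_T(\F_{L,d})\ge\frac14\sqrt{DT}\,\Big(\frac K{40}\Big)^{L/2}.
\]
\end{theorem}

Taking $K$ as large as the horizon allows gives the rate at fixed depth.

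\begin{corollary}\label{CorFixed}
If $L\ge1$, $d\ge\max\{2,T^{12L}\}$ and $\tau\ge2L$, then
\[
\frac18\sqrt{T\log d}\,\Big(\frac{\tau}{160L}\Big)^{L/2}\le\Rad_T(\F_{L,d})
\le\Reg_T(\F_{L,d})\le\sqrt{T\log d}\,\big(C\tau\log\tau\big)^{L/2}.
\]
In particular, fix $L\ge1$ and $\kappa\in(0,1)$, and let $T\to\infty$ with
$12L\log T\le\log d\le T^\kappa$. Then both $\Rad_T(\F_{L,d})$ and
$\Reg_T(\F_{L,d})$ are equal to $\sqrt{T\log d}\,(\log T)^{L/2+o(1)}$.
\end{corollary}

\begin{proof}
Set $D=\lfloor\frac12\log d\rfloor\ge\frac14\log d$ and
$K=\lfloor\tau/(2L)\rfloor\ge\tau/(4L)$. Then $D4^{KL}\le2^\tau\log d=T$, and
$12KL^2\le6L\log T\le\frac12\log d$, so Theorem~\ref{ThmLower} applies. The other
inequalities are~\eqref{EqnOrder} and Theorem~\ref{ThmUpper}. In the stated regime,
$(1-\kappa)\log T\le\tau\le\log T$.
\end{proof}

Holding $K$ fixed instead shows what happens as the depth grows.

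\begin{corollary}\label{CorDeep}
There is a universal constant $A$ such that
\[
\Rad_T(\F_{L,d})\ge\tfrac14\,2^{L/2}\sqrt T\qquad
\text{whenever $L\ge1$, $T\ge2^{160L}$ and $d\ge A^L$.}
\]
Consequently, for every $T\ge2^{160}$ there are $L=O(\log T)$ and $d=T^{O(1)}$ such
that
\[
\Reg_T(\F_{L,d})\ge\tfrac16\,T^{\frac12+\frac1{320}}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{ThmLower} with $D=1$ and $K=80$, and put $A=2A_{80}$. For the
second claim, take $L=\lfloor(\log T)/160\rfloor$ and $d=\lceil A^L\rceil$.
\end{proof}

We have not tried to optimize the numerical constants.

\subsection{Comparison with earlier bounds}\label{SecCompare}

The bound~\eqref{EqnOld} is the consequence for our classes of Proposition~15 of
Rakhlin et al.~\cite{RakSriTew15b}. Hau{\ss}mann et al.~\cite{HauCelKan26} recently
applied that argument to ReLU networks in an analysis of fitted $Q$-iteration with
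adaptive data. Doron-Arad et al.~\cite{DorMehMos26} use a related recursion, which
also loses a factor at each layer, for networks of bounded width.
Theorem~\ref{ThmUpper} improves the exponent in~\eqref{EqnOld}, and
Corollary~\ref{CorFixed} shows that the new exponent is the correct one. It relies on
the linearity of $\sigma$ on each side of the origin. An entropy integral, which uses
only the Lipschitz property, adds up the $\tau$ scales linearly, whereas in our
argument they add up in squares.

The contrast with independent data is sharp. In the bound of Golowich et
al.~\cite{GolRakSha18}, the depth is added to $\log d$. For the classes in the second
part of Corollary~\ref{CorDeep}, their bound is $O(\sqrt{T\log T})$. The classical and
sequential complexities of these classes therefore differ by a power of $T$. Gaps
between the two complexities are familiar for discontinuous classes such as
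thresholds~\cite{BenPalSha09}. Here the gap arises for $1$-Lipschitz functions in
polynomial dimension, which are built from a linear class by operations that are
almost free for independent data.

\subsection{The logarithm in the sequential contraction inequality}
\label{SecContraction}

For classical Rademacher complexity, composition with a $1$-Lipschitz function never
increases the complexity. Its sequential analogue~\cite{RakSriTew15a} has a factor of
order $\log^{3/2}T$, which Block et al.~\cite{BloDagRak21} remove under conditions on
the growth of the sequential fat-shattering dimension. The next result shows that
some such condition is necessary. Let $\Lin_d$ be the class of functions
$x\mapsto\ip wx$ with $\|w\|_2\le1$, defined on the Euclidean unit ball of $\R^d$.

\begin{theorem}\label{ThmContraction}
Let $T\ge4$ and $d\ge\sqrt T$. Then $\Rad_T(\Lin_d)\le\sqrt T$, whereas
\[
\tfrac1{32}\sqrt{T\log T}\le\Rad_T(\sigma\circ\Lin_d)
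\le\Reg_T\big(\mathcal N(\Lin_d)\big)\le C\sqrt{T\log T\log\log T}
\]
for a universal constant $C$.
\end{theorem}

Thus a single unit already has the same complexity as a Euclidean network with one
hidden layer of arbitrary width, up to a factor of order $\sqrt{\log\log T}$.

\section{Proofs}\label{SecProofs}

Each proof is an induction on the layers. For the upper bound, the quantity that is
passed from layer to layer is the product of a variance and a description length. For
the lower bound, it is the total squared amplitude of a sequence of hidden bits.

\subsection{Proof of Theorem~\ref{ThmUpper}}\label{SecProofUpper}

\subsubsection{Reduction to sampling}

We represent each function, approximately, as the mean of a random function whose law
is close to a common prior.

\begin{definition}
A prior $(\Omega,\Pi)$ is a \emph{$(V,H,\eta)$-sampler} for $\F$ if, for every
$f\in\F$, there is a probability measure $\rho$ on $\Omega$ with
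$\KL(\rho\,\|\,\Pi)\le H$, such that $\bar f(x):=\E_\rho[g_\omega(x)]$ satisfies
\[
\E_\rho[g_\omega(x)^2]\le V,\qquad|\bar f(x)|\le1,\qquad|\bar f(x)-f(x)|\le\eta
\qquad\text{for all }x\in\X.
\]
\end{definition}

\begin{lemma}\label{LemRegret}
If $\F$ has a $(V,H,\eta)$-sampler with $V,H>0$, then the
forecaster~\eqref{EqnForecaster} with $\lambda=\sqrt{2H/(TV)}$ has regret at most
$\sqrt{2TVH}+T\eta$.
\end{lemma}

The proof is in Appendix~\ref{AppRegret}. Only second moments appear in this bound.
This matters because the random functions in the next step are far from uniformly
bounded.

\subsubsection{Passing through one layer}

\begin{lemma}\label{LemLayer}
Suppose that $\F$ has a $(V,H,\eta)$-sampler with $V\ge1$ and $H\ge\ln2$. Then, for
every integer $K\ge2$, the class $\mathcal N(\F)$ has a sampler with parameters
\[
V'=48,\qquad H'=600\,VH\,K\log K,\qquad\eta'=\eta+2^{1-K}.
\]
\end{lemma}

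We prove this lemma in Appendix~\ref{AppLayer}. It uses randomized multilevel Monte
Carlo~\cite{Gil08,RheGly15}, a method that has also been applied to repeatedly nested
expectations~\cite{SyeWan23}. The sign of the input $z$ is tested at each scale
$2^{-k}$ with $k\le K$. Every scale adds the same amount to the description length,
but only the scales close to $z$ add appreciably to the variance.

\subsubsection{Completing the argument}

Let $\Pi$ be uniform on the $2d$ functions $x\mapsto\pm x_j$. Every member of
$\F_{0,d}$ is a mixture of these functions, so $\Pi$ is a $(1,\ln(2d),0)$-sampler for
$\F_{0,d}$. Apply Lemma~\ref{LemLayer} a total of $L$ times, with
$K=\lceil\tau\rceil$. Each application multiplies $VH$ by $C_0K\log K$, where
$C_0=48\cdot600$. Lemma~\ref{LemRegret} then gives
\[
\Reg_T(\F_{L,d})\le\sqrt{2T\ln(2d)}\,\big(C_0K\log K\big)^{L/2}+2LT\,2^{-K}.
\]
Since $\tau\ge2$, we have $K\log K\le4\tau\log\tau$ and
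$T2^{-K}\le\log d\le\sqrt{T\log d}$. Moreover, $\ln(2d)\le2\log d$ and $2L\le2^L$. The
theorem follows. \qed

\subsection{Proof of Theorem~\ref{ThmLower}}\label{SecProofLower}

We first reduce the problem to storing a sequence of bits in a network, in such a way
that each bit can be read by someone who knows the earlier ones. We then store $K$
product packings in a single unit vector. Finally, we show that any one stored bit can
be replaced by a copy of this vector, at the cost of one more layer.

\subsubsection{Reduction to sequential encoding}

\begin{lemma}\label{LemReduction}
Let $\alpha\in(0,\infty)^N$ and $o\in\R^N$. Suppose that there are functions
$f_\theta\in\F$, indexed by $\theta\in\{-1,1\}^N$, and points $x(i,\theta_{<i})\in\X$
such that
\[
\big|f_\theta\big(x(i,\theta_{<i})\big)-o_i-\alpha_i\theta_i\big|\le\alpha_i/2
\qquad\text{for all $\theta$ and $i$.}
\]
If $T\ge\|\alpha\|_2^2/\min_i\alpha_i^2$, then
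$\Rad_T(\F)\ge\frac14\|\alpha\|_2\sqrt T$.
\end{lemma}

This is a version with unequal amplitudes of the standard block
argument~\cite{BenPalSha09,RakSriTew15a}; see Appendix~\ref{AppReduction}. For the
induction, we also require that the reader be able to multiply the bit by a sign of
their choice.

\begin{definition}
The class $\F$ \emph{encodes} $\alpha\in(0,1]^N$ \emph{with error} $\Delta$ if there
are functions $f_\theta\in\F$ and points $x(i,\theta_{<i},b)\in\X$ such that
\[
\big|f_\theta\big(x(i,\theta_{<i},b)\big)-b\,\alpha_i\theta_i\big|\le\Delta
\qquad\text{for all $\theta\in\{-1,1\}^N$, $i\le N$ and $b\in\{-1,1\}$.}
\]
\end{definition}

\subsubsection{Constructing a multiscale packing}

Let $n=2^K$. List the $n-1$ dyadic subintervals of $\{1,\dots,n\}$ that have at least
two elements as $I_1,\dots,I_{n-1}$, in order of non-decreasing length. Put
$\beta_j:=\sqrt{|I_j|/n}$. For each of the $K$ lengths, there are $s=n/|I_j|$
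intervals, each with amplitude $\beta_j=s^{-1/2}$. Hence
\begin{equation}\label{EqnBeta}
\|\beta\|_2^2=K\qquad\text{and}\qquad\min_j\beta_j^2=2/n.
\end{equation}

\begin{lemma}\label{LemPacking}
There are unit vectors $w(u)$ and $q(j,u_{<j},c)$ in $\R^n$ such that
\[
\big|\ip{w(u)}{q(j,u_{<j},c)}\big|=\beta_j\,\Ind[u_j=c]
\]
for all $u\in\{-1,1\}^{n-1}$, $j\le n-1$ and $c\in\{-1,1\}$.
\end{lemma}

\begin{proof}
Given $u$, we attach to each dyadic interval $I$ a unit vector $v_I$ supported on $I$.
For a singleton, $v_I$ is the corresponding standard basis vector. If $I_j$ has left
half $I'$ and right half $I''$, define
\[
q(j,u_{<j},c):=\frac{v_{I'}+c\,v_{I''}}{\sqrt2}\qquad\text{and}\qquad
v_{I_j}:=q(j,u_{<j},u_j).
\]
The vectors $v_{I'}$ and $v_{I''}$ involve only the bits of shorter intervals, so $q$
depends on $u$ only through $u_{<j}$, as required. Let $w(u):=v_{\{1,\dots,n\}}$.

The restriction of $v_{I_j}$ to either half of $I_j$ is $\pm2^{-1/2}$ times the vector
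attached to that half. Descending from the whole interval, we find that the
restriction of $w(u)$ to $I_j$ is $\pm\beta_jv_{I_j}$. Therefore
\[
\ip{w(u)}{q(j,u_{<j},c)}=\pm\beta_j\ip{v_{I_j}}{q(j,u_{<j},c)}
=\pm\beta_j\,\frac{1+c\,u_j}2.\qedhere
\]
\end{proof}

The sign in the last display depends on later bits, and the absolute value removes it.
This is why the same unit of norm can be spent $K$ times.

Next we replace the inner product by an average of products of two signs. Define
$\gamma_j:=\frac2\pi\arcsin\beta_j$, so that $\frac2\pi\beta_j\le\gamma_j\le\beta_j$.

\begin{lemma}\label{LemSigns}
For every $\delta\ge0$, there are an integer $R$, a probability vector
$(p_1,\dots,p_R)$, and signs $a_r(u)$ and $b_r(j,u_{<j},c)$ such that
\[
\Big|\,\Big|\sum_{r=1}^Rp_r\,a_r(u)\,b_r(j,u_{<j},c)\Big|-\gamma_j\Ind[u_j=c]\,\Big|
\le\delta\qquad\text{for all $u$, $j$ and $c$.}
\]
If $\delta=0$, then $R$ can be taken to depend only on $K$. If $\delta>0$, then one
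can take $R=\lceil3n/\delta^2\rceil$.
\end{lemma}

The proof, in Appendix~\ref{AppSigns}, combines random hyperplane
rounding~\cite{GoeWil95} with subsampling. Both steps are standard in communication
complexity~\cite{KreNisRon99,New91}.

\subsubsection{Adding one layer}

Write $\alpha\otimes\gamma$ for the vector with entries $\alpha_i\gamma_j$, with the
pairs $(i,j)$ in lexicographic order.

\begin{lemma}\label{LemCompose}
Let $\delta$ and $R$ be as in Lemma~\ref{LemSigns}. If $\F_{l,d}$ encodes $\alpha$
with error $\Delta$, then $\F_{l+1,2Rd}$ encodes $\frac14\alpha\otimes\gamma$ with
error $(\Delta+\delta)/2$.
\end{lemma}

\begin{proof}
Let $f_\theta$ and $x(i,\theta_{<i},b)$ be the given encoding of
$\alpha\in(0,1]^N$. The new sequence of bits is $U=(u^1,\dots,u^N)$, with each
$u^i\in\{-1,1\}^{n-1}$. For $r\le R$, set
\[
\theta^r:=\big(a_r(u^1),\dots,a_r(u^N)\big)\in\{-1,1\}^N.
\]
Split an input $X\in[-1,1]^{2Rd}$ into blocks $X^{+,r}$ and $X^{-,r}$ of length $d$,
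and define
\[
z^\pm_U(X):=\sum_{r=1}^Rp_r\,f_{\theta^r}(X^{\pm,r}),\qquad
F_U(X):=\frac{|z^+_U(X)|-|z^-_U(X)|}4.
\]
By convexity, $z_U^\pm\in\F_{l,2Rd}$. This class is symmetric and
$|z|=\sigma(z)+\sigma(-z)$, so $F_U\in\F_{l+1,2Rd}$.

To read the bit $u^i_j$ with multiplier $b$, we use the input with blocks
\[
X^{\pm,r}:=x\Big(i,\ \theta^r_{<i},\ b_r\big(j,u^i_{<j},\pm b\big)\Big).
\]
Since $\theta^r_{<i}$ is determined by $u^1,\dots,u^{i-1}$, this input depends only on
$(i,j,b)$ and on the bits that precede $u^i_j$. By hypothesis, at this input
\[
\Big|z_U^\pm(X)-\alpha_i\sum_{r=1}^Rp_r\,a_r(u^i)\,b_r\big(j,u^i_{<j},\pm b\big)\Big|
\le\Delta.
\]
By Lemma~\ref{LemSigns} and the bound $\alpha_i\le1$, the quantity $|z^\pm_U(X)|$ is
within $\Delta+\delta$ of $\alpha_i\gamma_j\Ind[u^i_j=\pm b]$. Finally,
$\Ind[u^i_j=b]-\Ind[u^i_j=-b]=b\,u^i_j$, and so
\[
\Big|F_U(X)-b\,\frac{\alpha_i\gamma_j}4\,u^i_j\Big|\le\frac{\Delta+\delta}2.\qedhere
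\]
\end{proof}

\subsubsection{Completing the argument}

Index $2^D$ input coordinates by $\theta\in\{-1,1\}^D$. Let $f_\theta$ be the
coordinate function with index $\theta$, and let $x(i,\theta_{<i},b)$ be the point
whose coordinate with index $\theta'$ equals $b\theta'_i$. This shows that
$\F_{0,2^D}$ encodes the all-ones vector $\mathbf 1_D$ with no error.

Apply Lemma~\ref{LemCompose} a total of $L$ times, with the same $\delta$. The error
never exceeds $\delta$. Thus, with $d_0=2^D(2R)^L$, the class $\F_{L,d_0}$ encodes
\[
\alpha:=\mathbf 1_D\otimes(\gamma/4)^{\otimes L}
\]
with error $\delta$. By~\eqref{EqnBeta}, we have
$4K/\pi^2\le\|\gamma\|_2^2\le K$ and $\min_j\gamma_j^2\ge8/(\pi^2n)$. Using also
$2K\le n$, we obtain
\[
\|\alpha\|_2^2\ge D\Big(\frac K{40}\Big)^L,\qquad
\frac{\|\alpha\|_2^2}{\min_i\alpha_i^2}\le D\Big(\frac{\pi^2Kn}8\Big)^L\le D\,4^{KL},
\qquad\min_i\alpha_i\ge(25n)^{-L/2}.
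\]
If $\delta\le\frac12(25n)^{-L/2}$, then Lemma~\ref{LemReduction}, applied with $b=1$
and $o=0$, gives the claimed bound for every $d\ge d_0$.

It remains to compute $d_0$. The choice $\delta=0$ gives $d_0=2^DA_K^L$, where
$A_K:=2R$ depends only on $K$. The choice $\delta=\frac12(25n)^{-L/2}$ gives
\[
2R=24n(25n)^L\le(25n)^{2L}\le2^{12KL},
\]
and hence $d_0\le2^{D+12KL^2}$. \qed

\subsection{Proof of Theorem~\ref{ThmContraction}}

For the linear class, the supremum over $w$ equals $\|\sum_t\varepsilon_tx_t\|_2$. The
summands are martingale differences, so the second moment of this norm is at most $T$.
This proves the first claim.

For the lower bound, let $K=\lfloor\frac12\log T\rfloor\ge\frac14\log T$, so that
$n=2^K\le d$. By Lemma~\ref{LemPacking},
\[
\big|\ip{w(u)}{q(j,u_{<j},1)}\big|=\frac{\beta_j}2+\frac{\beta_j}2\,u_j.
\]
Hence Lemma~\ref{LemReduction} applies to the class $\{|f|:f\in\Lin_d\}$, with
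$o=\alpha=\beta/2$. Its condition on the horizon holds because $Kn/2\le4^K\le T$. This
class therefore has sequential complexity at least $\frac18\sqrt{KT}$. Since
$|z|=\sigma(z)+\sigma(-z)$ and $\Lin_d$ is symmetric, its complexity is also at most
$2\Rad_T(\sigma\circ\Lin_d)$. It follows that
\[
\Rad_T(\sigma\circ\Lin_d)\ge\tfrac1{16}\sqrt{KT}\ge\tfrac1{32}\sqrt{T\log T}.
\]

The middle inequality follows from~\eqref{EqnOrder} and the inclusion
$\sigma\circ\Lin_d\subset\mathcal N(\Lin_d)$. For the upper bound, take
$g_\omega(x)=\ip\omega x$ and $\Pi=N(0,I_d)$, and represent $w$ by $\rho=N(w,I_d)$.
Then $\KL(\rho\,\|\,\Pi)\le\frac12$ and $\E_\rho[g_\omega(x)^2]\le2$, so that $\Pi$ is
a $(2,1,0)$-sampler for $\Lin_d$. Now apply Lemma~\ref{LemLayer} with
$K=\lceil\log T\rceil$, followed by Lemma~\ref{LemRegret}. \qed

\section{Discussion}\label{SecDiscuss}

For online prediction with $\ell_1$-bounded ReLU networks in high dimension,
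Theorems~\ref{ThmUpper} and~\ref{ThmLower} show that each of a fixed number of hidden
layers multiplies the minimax regret by $(\log T)^{1/2+o(1)}$. The exponential
dependence on depth in the sequential theory is therefore a property of the problem.
Its source is that a nonlinearity lets an adaptive adversary reuse the same norm at
every scale, while averaging lets the adversary repeat the construction inside every
bit so obtained.

Several questions remain open. At fixed depth, our bounds differ by a factor of order
$(\log\log T)^{L/2}$, and we do not know which side is tight. At unbounded depth, we
have shown that the regret exponent is strictly larger than $1/2$, but we have not
found its value. The lower bound needs a large input dimension, and the rate for small
$d$ may be different. Finally, Lemma~\ref{LemCompose} gives each subnetwork its own
block of inputs, which is free under the $\ell_\infty$-norm but not under the
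Euclidean norm. For Euclidean inputs, iterating Lemma~\ref{LemLayer} still gives the
upper bound $\sqrt T\,(C\log T\log\log T)^{L/2}$, but we have matched its exponent
only for $L=1$.

\appendix

\section{Proof of Lemma~\ref{LemRegret}}\label{AppRegret}

Let $W_t$ be the integral with respect to $\Pi$ of the exponential
in~\eqref{EqnForecaster}. Then $W_1=1$, and $0<W_t\le e^{(t-1)/2}$. Since
$\cosh u\le e^{u^2/2}$, we have
\[
e^{-u-u^2/2}\le\frac{e^{-u}}{\cosh u}=1-\tanh u\qquad\text{for all }u\in\R.
\]
Take $u=\lambda\ell_tg_\omega(x_t)$ and integrate with respect to $\pi_t$. Because
$\ell_t\in\{-1,1\}$ and $\tanh$ is odd, we get
$W_{t+1}/W_t\le1-\lambda\ell_t\hat y_t$. Consequently
\[
\ln W_{T+1}\le-\lambda\sum_{t=1}^T\ell_t\hat y_t.
\]

Fix $f\in\F$, and let $\rho$ and $\bar f$ be as in the definition of a sampler. The
Gibbs variational inequality $\ln\E_\Pi[e^h]\ge\E_\rho[h]-\KL(\rho\,\|\,\Pi)$ gives
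\[
\ln W_{T+1}\ge-\lambda\sum_{t=1}^T\ell_t\bar f(x_t)-\frac{\lambda^2TV}2-H.
\]
The number $\ell_t$ is a subgradient of $y\mapsto|y-y_t|$ at $\hat y_t$. Combining the
two bounds on $\ln W_{T+1}$, we conclude that
\[
\sum_{t=1}^T\big(|\hat y_t-y_t|-|f(x_t)-y_t|\big)
\le\sum_{t=1}^T\ell_t\big(\hat y_t-\bar f(x_t)\big)+T\eta
\le\frac H\lambda+\frac{\lambda TV}2+T\eta.
\]
The stated choice of $\lambda$ gives the result. \qed

\section{Proof of Lemma~\ref{LemLayer}}\label{AppLayer}

We first build a sampler for $\sigma\circ\F$. Let $J$ be the smallest odd integer that
is at least $\max\{3,\log K\}$, so that $2^J\ge K$ and $J\le3\log K$. For
$k=1,\dots,K$, put
\[
h_k:=2^{-k}\qquad\text{and}\qquad m_k:=\lceil64V4^k\rceil\le65V4^k.
\]

\paragraph{The new prior.}
A \emph{$k$-average} is the average of $g_\omega$ over $m_k$ independent draws of
$\omega$. A \emph{$k$-test} is the function $x\mapsto\Ind[M(x)>h_k]$, where $M(x)$ is
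the median of $J$ independent $k$-averages at $x$; this is the median-of-means device
of~\cite{NemYud83}. A $0$-test is the zero function.

Independently for each $k=1,\dots,K$, draw a Bernoulli variable $B_k$ with mean
$h_k^2$. If $B_k=1$, draw a $k$-test $G_k$, a $(k-1)$-test $G_k'$ and a $k$-average
$Z_k$, all three independently. If $B_k=0$, draw nothing further for this $k$. The new
random function is
\[
g':=\sum_{k:\,B_k=1}h_k^{-2}\,(G_k-G'_k)\,Z_k.
\]
Let $\Pi'$ be the law of all of these draws when each $\omega$ comes from $\Pi$. For
$f\in\F$ with associated measure $\rho$, let $\rho'$ be their law when each $\omega$
comes from $\rho$.

\paragraph{Divergence.}
The variables $B_k$ have the same law under $\Pi'$ and $\rho'$. When $B_k=1$, level
$k$ uses at most $(2J+1)m_k\le3Jm_k$ draws. By the chain rule,
\[
\KL(\rho'\,\|\,\Pi')\le\sum_{k=1}^Kh_k^2\cdot3Jm_k\cdot H\le195\,JKVH.
\]

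\paragraph{Error of a test.}
From now on, fix $x$, write $z=\bar f(x)\in[-1,1]$, and take probabilities under
$\rho'$. For $k\ge1$, a $k$-average has mean $z$ and variance at most $h_k^2/64$. If
the median $M$ satisfies $|M-z|\ge t$, then so do more than half of the $J$ averages.
For $t\ge h_k/2$, Chebyshev's inequality and a union bound over subsets therefore give
\[
\Prob\big[|M-z|\ge t\big]\le2^J\Big(\frac{h_k^2}{64t^2}\Big)^{J/2}
=2^{-J}\Big(\frac{h_k}{2t}\Big)^J\le\frac1K\cdot\frac{h_k^2}{4t^2}.
\]
Hence a $k$-test $G$ satisfies
\begin{equation}\label{EqnTest}
\Prob\big[G(x)\ne\Ind[z>h_k]\big]\le\frac1K\cdot\frac{h_k^2}{4(z-h_k)^2}
\qquad\text{whenever }|z-h_k|\ge h_k/2.
\end{equation}

\paragraph{Mean.}
Let $P_k$ be the probability that a $k$-test equals one at $x$, so that $P_0=0$. By
independence,
\[
\E[g'(x)]=\sum_{k=1}^K(P_k-P_{k-1})\,z=P_K\,z\in[-1,1].
\]
If $|z|\le2h_K$, then $P_Kz$ and $\sigma(z)$ both lie between $0$ and $z$, so they
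differ by at most $2h_K$. If $|z|>2h_K$, then $\Ind[z>h_K]=\Ind[z>0]$ and
$|z-h_K|\ge|z|/2$. In this case, the bound~\eqref{EqnTest} gives
$|P_Kz-\sigma(z)|\le h_K^2/|z|\le h_K$. Since $\sigma$ is $1$-Lipschitz, in both cases
\[
\big|\E[g'(x)]-\sigma(f(x))\big|\le\eta+2^{1-K}.
\]

\paragraph{Second moment.}
Put $y_k:=z/h_k$. The levels are independent, and $\E[Z_k(x)^2]\le z^2+h_k^2$ given
$B_k=1$. Bounding the variance of each level by its second moment, we obtain
\[
\E[g'(x)^2]\le1+\sum_{k=1}^KS_k,\qquad\text{where}\quad
S_k:=(y_k^2+1)\,\Prob\big[G_k(x)\ne G'_k(x)\,\big|\,B_k=1\big].
\]
Since $|y_1|\le2$, we have $S_1\le5$. There are at most three indices $k$ with
$y_k\in[\frac12,3]$, and each of them has $S_k\le10$.

For every other $k\ge2$, the indicators $\Ind[z>h_k]$ and $\Ind[z>h_{k-1}]$ agree, and
the bound~\eqref{EqnTest} applies to both tests. Therefore
\[
S_k\le\frac1K\Big(\frac{y_k^2+1}{4(y_k-1)^2}+\frac{y_k^2+1}{(y_k-2)^2}\Big)
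\le\frac1K\Big(\frac54+10\Big)\le\frac{12}K,
\]
where the two fractions are maximized over $y\notin(\frac12,3)$ at $y=\frac12$ and
$y=3$ respectively. In total, $\E[g'(x)^2]\le1+5+30+12=48$.

\paragraph{Signs and mixtures.}
Enlarge the prior by multiplying $g'$ by an independent uniform sign. Fixing this sign
represents either $\sigma(f)$ or $-\sigma(f)$, and adds $\ln2$ to the divergence. Every
member of $\mathcal N(\F)$ is a convex combination of such functions, and we represent
it by the corresponding mixture of measures. The divergence is convex, and the first
two moments are linear in the measure, so all of the bounds above are preserved.
Finally, $195JKVH+\ln2\le196JKVH\le600\,VHK\log K$. \qed

\section{Proof of Lemma~\ref{LemReduction}}\label{AppReduction}

Let $T_i:=\lfloor T\alpha_i^2/\|\alpha\|_2^2\rfloor$. The condition on $T$ ensures that
$T_i\ge1$, and hence that $T_i\ge T\alpha_i^2/(2\|\alpha\|_2^2)$. Also
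$\sum_iT_i\le T$. Divide the first $\sum_iT_i$ rounds into consecutive blocks of
lengths $T_1,\dots,T_N$. Let $S_i$ be the sum of the signs $\varepsilon_t$ in block
$i$, and set $\theta_i:=\sign(S_i)$.

Throughout block $i$, present the point $x(i,\theta_{<i})$, which is determined by the
earlier blocks. In any remaining rounds, present an arbitrary fixed point. These rounds
contribute zero in expectation for the function $f_\theta$, because $\theta$ is
independent of their signs. Therefore
\[
\Rad_T(\F)\ge\sum_{i=1}^N\E\Big[S_i\,f_\theta\big(x(i,\theta_{<i})\big)\Big]
\ge\sum_{i=1}^N\E\Big[o_iS_i+\frac{\alpha_i}2|S_i|\Big]
=\sum_{i=1}^N\frac{\alpha_i}2\,\E|S_i|.
\]
By Khintchine's inequality with its sharp constant~\cite{Sza76},
$\E|S_i|\ge\sqrt{T_i/2}\ge\alpha_i\sqrt T/(2\|\alpha\|_2)$. Summing over $i$ proves the
claim. \qed

\section{Proof of Lemma~\ref{LemSigns}}\label{AppSigns}

Let $\zeta\sim N(0,I_n)$. For unit vectors $w$ and $q$, the signs of $\ip\zeta w$ and
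$\ip\zeta q$ differ with probability $\frac1\pi\arccos\ip wq$. Hence
\[
\E\big[\sign\ip\zeta w\,\sign\ip\zeta q\big]=\tfrac2\pi\arcsin\ip wq.
\]
Using the vectors of Lemma~\ref{LemPacking}, define
\[
a_\zeta(u):=\sign\ip\zeta{w(u)},\qquad
b_\zeta(j,u_{<j},c):=\sign\ip\zeta{q(j,u_{<j},c)}.
\]
Since $\arcsin$ is odd, it follows that
\[
\big|\E[a_\zeta(u)\,b_\zeta(j,u_{<j},c)]\big|=\gamma_j\Ind[u_j=c].
\]

As $\zeta$ varies, the pair of maps $(a_\zeta,b_\zeta)$ takes finitely many values, and
their number depends only on $K$. Listing these values together with their
probabilities proves the case $\delta=0$.

For $\delta>0$, draw $R=\lceil3n/\delta^2\rceil$ independent copies of $\zeta$, and set
$p_r=1/R$. For a fixed triple $(u,j,c)$, Hoeffding's inequality shows that the
empirical mean of $a_\zeta b_\zeta$ deviates from its expectation by more than $\delta$
with probability at most $2e^{-R\delta^2/2}\le2e^{-3n/2}$. There are $(n-1)2^n$
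triples, and $2(n-1)2^ne^{-3n/2}\le4^ne^{-3n/2}<1$. Hence some realization works for
all of them. \qed

\end{document}
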